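\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,urlcolor=black,linkcolor=blue,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introprop}{Proposition \ref{pro:charpoly}}
\newtheorem*{introthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\EDpoly}{\mathrm{EDpoly}}
\newcommand{\EDdegree}{\mathrm{EDdegree}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Nm}{Nm}
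\DeclareMathOperator{\codim}{codim}

\title{The Lowest Term of the ED Polynomial as a Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an irreducible projective variety such that $X$ and its dual $X^\vee$ are transversal to the isotropic quadric $Q$. Ottaviani and Sodomaco proved that the lowest term of the ED polynomial of $X$ is the equation of $(X^\vee\cap Q)^\vee$, multiplied by the square of the equation of $X$ if $X$ is a hypersurface. We give a short proof which uses no characteristic classes and no degree formulas. The lowest term is the norm of a function on the conormal variety, and we read off its factors from the divisor of that function. Only the transversality of $X^\vee$ is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $n$ with a nondegenerate quadratic form $q$, for instance the complexification of a Euclidean space, and let $Q$ be the isotropic quadric $q=0$. Let $X\subset V$ be the cone over an irreducible projective variety. For a general data point $u\in V$, the function $x\mapsto q(u-x)$ has finitely many critical points on the smooth locus of $X$. Their number $d$ is the \emph{Euclidean Distance degree} of \cite{DHOST}. The critical values are the roots in $t^2$ of the \emph{ED polynomial}
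\begin{equation}\label{eq:ED}
\EDpoly_{X,u}(t^2)=\sum_{i=0}^d p_i(u)\,t^{2i}\,,
\end{equation}
studied by Horobe\c{t} and Weinstein \cite{HW} and by Ottaviani and Sodomaco \cite{OS}. Applications to tensors can be found in \cite{Sod,KMQS}.

For example, if $X$ is a real linear subspace, we may write $u=x+y$ with $x\in X$ and $y\in X^\perp$, and \eqref{eq:ED} becomes $t^2-q(y)$. The lowest term vanishes when $y$ is zero or isotropic. It is a square if $X$ is a hyperplane, and a reduced quadric otherwise.

The main theorem of \cite{OS} extends this alternative to every $X$ such that $X$ and $X^\vee$ are transversal to $Q$. The proof given there first determines the zero locus of $p_0$, and then finds the multiplicities by comparing degrees. The comparison requires the expression of $d$ as a sum of polar degrees \cite{DHOST}, the formulas of Piene \cite{Pie} and Aluffi \cite{Alu} in terms of Chern--Mather classes, and a result of Parusi\'nski and Pragacz \cite{PP} on the classes of a transversal section.

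Here we argue as in the linear example. The decompositions $u=x+y$, with $y$ normal to $X$ at $x$, form a finite cover of $V$, and $p_0(u)$ is the product of the values of $q(y)$ on the fiber, up to sign. So it is enough to see where, and to which order, $q(y)$ vanishes. Besides basic algebraic geometry, we use two textbook facts: the Biduality Theorem and the formula for the divisor of a norm. No result on ED degrees or ED polynomials is assumed.

The paper is organized as follows.

Section \ref{sec:def} contains the definitions and the statements of these two facts.

In Section \ref{sec:charpoly} we consider the function $s(x,y)=q(y)$ and the map $\pi(x,y)=x+y$ on the conormal variety $\cN\subset V\times V$ of $X$.

\begin{introprop}
If $X$ or $X^\vee$ is transversal to $Q$, then $\pi\colon\cN\to V$ is finite and surjective, and the ED polynomial of $X$ is the characteristic polynomial of $s$. In particular it is monic.
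\end{introprop}

In Section \ref{sec:divisor} we compute the divisor of $s$.

In Section \ref{sec:lowest} we push this divisor forward to $V$. This gives \cite[Theorems 6.5 and 7.1]{OS}, without the assumption that $X$ itself is transversal to $Q$.

\begin{introthm}
Let $X\subsetneq\PP(V)$ be an irreducible variety such that $X^\vee$ is transversal to $Q$. Then all components of $(X^\vee\cap Q)^\vee$ are hypersurfaces. Let $g$ be the product of their equations. The following identities hold up to a nonzero scalar.
\begin{enumerate}
\item If $\codim(X)\ge2$, then $\EDpoly_{X,u}(0)=g(u)$, and $X\subset(X^\vee\cap Q)^\vee$.
\item If $X$ is a hypersurface with equation $f$, then $\EDpoly_{X,u}(0)=f(u)^2g(u)$.
\end{enumerate}
\end{introthm}

The formula for $\deg((X^\vee\cap Q)^\vee)$, on which the original proof rests, now follows by taking degrees (Corollary \ref{cor:degree}).

\section{Definitions and preliminary facts}\label{sec:def}

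We write $q(\cdot,\cdot)$ for the bilinear form of $q$. Projective varieties are identified with their affine cones, and dimensions and tangent spaces always refer to the cones. Throughout, $X\subsetneq\PP(V)$ is nonempty and irreducible. It need not be real.

For an irreducible variety $Z\subsetneq\PP(V)$ and a smooth point $z$, let $N_zZ\coloneqq(T_zZ)^\perp$. The \emph{conormal variety}
\[
\cN_Z\coloneqq\overline{\{(z,w)\in V\times V\mid z\in Z_\sm,\ w\in N_zZ\}}
\]
is an irreducible cone of dimension $n$, and its second projection is the \emph{dual variety} $Z^\vee$. The dual of a reducible variety is the union of the duals of its components. The \emph{Biduality Theorem} \cite[Chapter 1]{GKZ} says that exchanging the two factors carries $\cN_Z$ to $\cN_{Z^\vee}$. In particular $(Z^\vee)^\vee=Z$.

We set $Y\coloneqq X^\vee$ and $\cN\coloneqq\cN_X\subset X\times Y$, and we define
\[
\pi\colon\cN\to V,\quad \pi(x,y)\coloneqq x+y\,,\qquad\qquad s\colon\cN\to\C,\quad s(x,y)\coloneqq q(y)\,.
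\]
A point $x\in X_\sm$ is critical for $q(u-x)$ exactly when $(x,u-x)\in\cN$. The part of $\cN$ over the singular locus of $X$ has dimension less than $n$, so it misses the general fiber of $\pi$. Hence $\EDdegree(X)=\deg\pi$. This description is taken from \cite[Section 5]{DHOST}. After the substitution $y=u-x$, the definition by elimination in \cite[Definition 2.2]{OS} reads as follows.

\begin{definition}\label{def:ED}
Assume that $\pi$ is dominant. The polynomials in $\C[u,T]$ which vanish on the image of $(\pi,s)\colon\cN\to V\times\C$ form a principal ideal $(P)$. The \emph{ED polynomial} of $X$, defined up to a scalar, is $\EDpoly_{X,u}(t^2)\coloneqq P(u,t^2)$.
\end{definition}

Suppose that $\pi$ is finite and surjective, and let $\Nm$ be the norm of the field extension $\C(\cN)/\C(V)$. For every nonzero $h\in\C(\cN)$ we have \cite[Proposition 1.4]{Ful}
\begin{equation}\label{eq:norm}
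\Div(\Nm(h))=\pi_*\Div(h)\,,
\end{equation}
where $\pi_*[E]=\deg(E\to\pi(E))\cdot[\pi(E)]$ for an irreducible hypersurface $E\subset\cN$. This does not require $\cN$ to be normal.

\begin{definition}[{\cite[Definition 4.3]{OS}}]
A projective variety is \emph{transversal} to $Q$ if it has a Whitney stratification all of whose strata are transversal to $Q$.
\end{definition}

Let us spell out what this gives for $Y$. The cones over the strata partition $Y\setminus\{0\}$ into finitely many smooth, irreducible, locally closed subvarieties. They still satisfy Whitney's conditions (a) and (b), because $V\setminus\{0\}\to\PP(V)$ is locally a product. One stratum $Y^\circ$ is open and dense, and by biduality
\[
\cN^\circ\coloneqq\{(x,y)\mid y\in Y^\circ,\ x\in N_yY\}
\]
is the open dense part of $\cN$ lying over $Y^\circ$. Let $S$ be a stratum, and let $(x_\nu,y_\nu)\in\cN^\circ$ converge to $(x,y)$ with $y\in S$. Whitney's conditions say that a limit of the spaces $T_{y_\nu}Y$ contains $T_yS$, as well as every corresponding limit of secants joining $y_\nu$ to points of $S$ tending to $y$. Passing to convergent subsequences, we get:
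\begin{enumerate}
\item[(a)] $x\in N_yS$;
\item[(b)] $q(x_\nu,y_\nu-y'_\nu)=o(|y_\nu-y'_\nu|)$ for every sequence $y'_\nu\in S$ tending to $y$.
\end{enumerate}
Here $|\cdot|$ is any Hermitian norm. By density, (a) holds for all $(x,y)\in\cN$ with $y\in S$. Finally, since $y\in T_yS$, the relation $y\in N_yS$ means that $y\in Q$ and $T_yS\subset y^\perp=T_yQ$. So transversality says that
\begin{equation}\label{eq:trans}
y\notin N_yS\quad\text{for every stratum $S$ and every $y\in S$.}
\end{equation}
Equivalently, $q$ has no critical point on any stratum.

\section{The ED polynomial is a characteristic polynomial}\label{sec:charpoly}

The next result contains \cite[Corollary 4.6]{OS}. The first step of its proof is the argument of \cite[Proposition 6.1]{OS}. The degree of the ED polynomial is known from \cite[Theorem 2.9]{HW} and from Rydell and Horobe\c{t} \cite{RH}, who also separate the critical values by differentiating them.

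\begin{proposition}\label{pro:charpoly}
If $X$ or $X^\vee$ is transversal to $Q$, then $\pi\colon\cN\to V$ is finite and surjective, and the ED polynomial of $X$ is the characteristic polynomial of $s$ in the extension $\C(\cN)/\C(V)$. In particular it is monic of degree $d=\EDdegree(X)$ in $t^2$, the coefficient $p_i$ is homogeneous of degree $2d-2i$, and $p_0=(-1)^d\Nm(s)$.
\end{proposition}

\begin{proof}
If $Y$ is transversal to $Q$, a point $(-y,y)\in\cN$ with $y\neq0$ is excluded by (a) and \eqref{eq:trans}. If $X$ is transversal to $Q$, the same holds with the factors exchanged. So $\pi^{-1}(0)=\{0\}$, and the graded ring $\C[\cN]/(u_1,\dots,u_n)$, where $u=x+y$, is finite dimensional. By the graded Nakayama lemma $\pi$ is finite. It is surjective because $\dim\cN=n$.

Thus $s$ is integral over the integrally closed ring $\C[u]$. Its monic minimal polynomial over $\C(u)$ therefore lies in $\C[u][T]$, and it is the generator $P$ of Definition \ref{def:ED}.

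Over a small ball around a general point of $V$, the map $\pi$ has $d$ distinct holomorphic sections $(x_j(u),y_j(u))$, with $x_j(u)\in X_\sm$. The characteristic polynomial of $s$ is $\prod_j(T-s_j)$, where $s_j=q(y_j)$, and it is a power of $P$. As $y_j$ is normal to $X$ at $x_j$, we have
\[
\mathrm{d}s_j=2q(y_j,\mathrm{d}u-\mathrm{d}x_j)=2q(y_j,\mathrm{d}u)\,.
\]
So the functions $s_j$ have distinct gradients $2y_j$. Hence they are distinct, and $P=\prod_j(T-s_j)$. Homogeneity follows from $\pi^{-1}(\lambda u)=\lambda\pi^{-1}(u)$ for $\lambda\in\C^*$.
\end{proof}

\section{The divisor of the squared distance}\label{sec:divisor}

From now on $Y=X^\vee$ is transversal to $Q$. Then $Y\not\subset Q$, so $s$ is not identically zero, and all components of $\{s=0\}\subset\cN$ have dimension $n-1$.

We first show that the smaller strata of $Y$ contribute no component. The reader interested in smooth $Y$ may skip this step. It can also be deduced from the equidimensionality theorems of Teissier \cite{Tei} and Henry and Merle \cite{HM}. We give a direct proof, in the spirit of the Lagrangian approach to the Whitney conditions of L\^e and Teissier \cite{LT}.

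\begin{lemma}\label{lem:strata}
Let $E$ be a component of $\{s=0\}$ on which $y$ is not identically zero. Then $E$ meets $\cN^\circ$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a stratum $S\ne Y^\circ$, say of dimension $k$, such that $y\in S$ on a dense open subset of $E$. In the normalization $\widetilde\cN$ of $\cN$, take an irreducible hypersurface $\widetilde E$ mapping onto $E$, and work near a general point $p\in\widetilde E$. There $\widetilde\cN$ and $\widetilde E$ are smooth and $\widetilde E\to V\times V$ is an immersion. Moreover $y\in S$ on $\widetilde E$, while $y\in Y^\circ$ and $s\neq0$ off $\widetilde E$. In particular $s=\tau^m$ for some $m\geq1$ and a suitable holomorphic local equation $\tau$ of $\widetilde E$.

By \eqref{eq:trans}, near $y(p)$ there are holomorphic coordinates $(a,z)=(a_1,\dots,a_k,z_1,\dots,z_{n-k})$ on $V$ such that $S=\{z=0\}$ and $a_1=q$. Extend them to coordinates $(a,z,\alpha,\zeta)$ on $V\times V$ by writing
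\[
q(x,\mathrm{d}y)=\alpha\cdot\mathrm{d}a+\zeta\cdot\mathrm{d}z\,.
\]
This form vanishes on $\cN^\circ$, hence on $\widetilde\cN$ near $p$. On $\widetilde E$ we have $a_1=0$ and $z=0$, and also $\alpha=0$ by (a). The remaining $n-1$ functions $a_2,\dots,a_k,\zeta$ are therefore coordinates on $\widetilde E$, and
\[
(\tau,a_2,\dots,a_k,\zeta_1,\dots,\zeta_{n-k})
\]
are coordinates on $\widetilde\cN$. Put $F\coloneqq\zeta\cdot z$. On $\widetilde\cN$ we have $\mathrm{d}F=z\cdot\mathrm{d}\zeta-\alpha\cdot\mathrm{d}a$, and $a=(\tau^m,a_2,\dots,a_k)$ does not depend on $\zeta$. Thus
\begin{equation}\label{eq:F}
\frac{\partial F}{\partial\zeta_j}=z_j\quad\text{for all $j$.}
\end{equation}

Since $z\ne0$ off $\widetilde E$, there is a largest power $\tau^e$ dividing all the $z_j$. Let $\tau\to0$, with the other coordinates fixed at arbitrary values, and apply (b) to the points $y=(a,z)\in Y^\circ$ and $y'=(a,0)\in S$. By Taylor's formula we get
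\[
F=q(x,y-y')+O(|z|^2)=o(|z|)=o(|\tau|^e)\,.
\]
So $\tau^{e+1}$ divides $F$. By \eqref{eq:F} it divides all the $z_j$, a contradiction.
\end{proof}

Let $Z_1,\dots,Z_r$ be the components of the projective variety $Y\cap Q$. We have $r=0$ only when $Y$ is a point of $\PP(V)$, that is, when $X$ is a hyperplane. Each $Z_i$ has dimension $\dim Y-1$, while by \eqref{eq:trans} the strata other than $Y^\circ$ meet $Q$ in dimension at most $\dim Y-2$. So $Z_i^\circ\coloneqq Z_i\cap Y^\circ$ is dense in $Z_i$. We define
\[
E_i^\circ\coloneqq\{(x,y)\mid y\in Z_i^\circ,\ x\in N_yY\}\,,\qquad E_i\coloneqq\overline{E_i^\circ}\subset\cN\,.
\]

\begin{proposition}\label{pro:divisor}
Let $\varepsilon=1$ if $X$ is a hypersurface and $\varepsilon=0$ otherwise. Then
\[
\Div(s)=2\varepsilon\,[X\times\{0\}]+[E_1]+\dots+[E_r]\,.
\]
\end{proposition}

\begin{proof}
The set $\cN^\circ$ is a vector bundle over $Y^\circ$, and $q$ has no critical point on $Y^\circ$. So the components of $\{s=0\}$ which meet $\cN^\circ$ are the $E_i$, and $s$ vanishes simply along them.

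By Lemma \ref{lem:strata}, any other component lies in $\cN\cap\{y=0\}=X\times\{0\}$. For dimension reasons there is such a component exactly when $X$ is a hypersurface $f=0$, and it is $X\times\{0\}$ itself. In this case $\cN$ is the line bundle $\{(x,\lambda\nabla f(x))\}$ over $X_\sm$, with the gradient taken with respect to $q$. The nonzero function $s=\lambda^2q(\nabla f(x))$ vanishes to order exactly two along $\lambda=0$.
\end{proof}

\section{The factorization of the lowest term}\label{sec:lowest}

It remains to identify the images of the $E_i$.

\begin{lemma}\label{lem:birational}
The map $\pi$ sends $E_i$ birationally onto $Z_i^\vee$. In particular $Z_i^\vee$ is a hypersurface.
\end{lemma}

\begin{proof}
Let $y\in Z_i^\circ$. By \eqref{eq:trans}, $Z_i$ is smooth at $y$ with tangent space $T_yY\cap y^\perp$, and
\begin{equation}\label{eq:sum}
N_yZ_i=N_yY\oplus\C y\,.
\end{equation}
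Rescaling $y$ preserves $Z_i^\circ$ and $N_yY$, so $\pi(E_i^\circ)$ is the union of the sets $N_yY+\C^*y$ for $y\in Z_i^\circ$. By \eqref{eq:sum} this union is a dense subset of $Z_i^\vee$. Since $\pi$ is finite, $Z_i^\vee=\pi(E_i)$ has dimension $n-1$.

A general point $u\in Z_i^\vee$ is smooth, and all its preimages in $E_i$ lie in $E_i^\circ$. Let $(x,y)$ and $(x',y')$ be two of them. By \eqref{eq:sum}, $u$ is normal to $Z_i$ at $y$ and at $y'$. By biduality, the nonzero vectors $y$ and $y'$ both lie on the line $N_uZ_i^\vee$, so $y'=\lambda y$. Then $(\lambda-1)y=x-x'\in N_yY$, and \eqref{eq:sum} gives $\lambda=1$ and $x=x'$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X\subsetneq\PP(V)$ be an irreducible variety such that $X^\vee$ is transversal to $Q$. Then all components of $(X^\vee\cap Q)^\vee$ are hypersurfaces. Let $g$ be the product of their equations, so that $g=1$ if $X$ is a hyperplane. The following identities hold up to a nonzero scalar.
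\begin{enumerate}
\item If $\codim(X)\ge2$, then $\EDpoly_{X,u}(0)=g(u)$, and $X\subset(X^\vee\cap Q)^\vee$.
\item If $X$ is a hypersurface with equation $f$, then $\EDpoly_{X,u}(0)=f(u)^2g(u)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The varieties $Z_i^\vee$ are hypersurfaces by Lemma \ref{lem:birational}, and they are distinct by biduality. Hence $\Div(g)=\sum_i[Z_i^\vee]$. Applying in turn Proposition \ref{pro:charpoly}, formula \eqref{eq:norm}, Proposition \ref{pro:divisor} and Lemma \ref{lem:birational}, we get
\[
\Div(p_0)=\Div(\Nm(s))=\pi_*\Div(s)=2\varepsilon\,[X]+\sum_{i=1}^r[Z_i^\vee]\,.
\]
A polynomial is determined up to a scalar by its divisor, so both identities follow. Finally, $s$ vanishes on $X\times\{0\}$. If $\codim(X)\geq2$, then $\{s=0\}=\bigcup_iE_i$, and applying $\pi$ gives $X\subset\bigcup_iZ_i^\vee$.
\end{proof}

Since $p_0$ has degree $2d$, we recover \cite[Theorem 6.3]{OS}.

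\begin{corollary}\label{cor:degree}
If $X^\vee$ is transversal to $Q$, then
\[
2\,\EDdegree(X)=
\begin{cases}
\deg((X^\vee\cap Q)^\vee) & \text{if }\codim(X)\ge2\,,\\
2\deg(X)+\deg((X^\vee\cap Q)^\vee) & \text{if }\codim(X)=1\,.
\end{cases}
\]
\end{corollary}

We close with an example showing that, for complex varieties, the assumption on $X^\vee$ in Theorem \ref{thm:main} cannot be traded for the one on $X$.

\begin{example}[A conic in a tangent plane of $Q$]
Let $v$ be a point of $Q\subset\PP^3$ and let $X$ be a general conic in the plane $v^\perp$. This plane cuts $Q$ in two distinct lines, so $X$ is transversal to $Q$. Its dual is a quadric cone with vertex $v\in Q$, which is not transversal to $Q$. A general $u\in v^\perp$ can be written as $x+\lambda v$ with $x\in X_\sm$, and $\lambda v$ is an isotropic vector in $N_xX$. Hence $p_0$ vanishes on $v^\perp$. By biduality this plane is not a component of $(X^\vee\cap Q)^\vee$, since all components of $X^\vee\cap Q$ are curves. The extra factor comes from the component $X\times\C v$ of $\{s=0\}$, which is of the kind excluded by Lemma \ref{lem:strata}.
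\end{example}

\end{document}
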